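\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\prf}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}}\par\medskip}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\textsf{A short proof of the classification of reflection
matrices\\[2mm] related to (super)~Yangians}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the classification of diagonal,
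antidiagonal and mixed reflection matrices for the rational $so(m)$, $sp(n)$
and $osp(m|n)$ $R$ matrices, due to Arnaudon, Avan, Cramp\'e, Doikou, Frappat
and Ragoucy. One commutation relation confines each solution to a commutative
algebra of dimension at most four, in which the reflection equation is solved
by hand. The argument treats the three series together and proves both
necessity and sufficiency. It also corrects the original statement on one
point: mixed solutions need not be constant, and we list them all.
\end{abstract}

\section{Introduction}

An integrable model with a boundary is specified by two matrices. The $R$
matrix governs the scattering of two particles, and the $K$ matrix governs the
reflection of one particle at the boundary. Their compatibility is expressed
by the reflection equation \cite{Che,Skl}
\begin{equation}
  R_{12}(u-v)\,K_1(u)\,R_{12}(u+v)\,K_2(v)
  =K_2(v)\,R_{12}(u+v)\,K_1(u)\,R_{12}(u-v)\,.
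  \label{eq:re}
\end{equation}

For the Yangian of $gl(n)$ this equation was solved in \cite{MRS}. For $so(m)$
and $sp(n)$, families of solutions were found in \cite{Gho,McS,Mori}. Arnaudon
et al.\ \cite{AACDFR} then classified, for $so(m)$, $sp(n)$ and $osp(m|n)$,
the invertible solutions that preserve each pair of conjugate states, and
applied the diagonal ones to open spin chains. Their proof works with matrix
entries. In the diagonal case it analyses partitions of the indices, and it
leaves sufficiency and the cases $m+n=4$ to computations that are not
displayed. In the mixed case it starts from ten families of functional
equations and ends with separate discussions of $so(m)$, $sp(n)$, $osp(1|n)$
and $osp(m|n)$.

Later work explains such solutions through symmetric pairs. Guay, Regelskis
and Wendlandt \cite{GRW} classify one-dimensional representations of twisted
Yangians of types B, C, D, and Regelskis \cite{Reg} constructs universal $K$
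matrices for twisted Yangians. Closest to our argument is Gombor's
\cite[section 3.1]{Gom}. For a simple Lie algebra, he assumes that $K(u)$ has
an invertible limit at infinity and shows that this limit defines an
involution. Sending $v\to\infty$ in (\ref{eq:re}), he then shows that $K(u)$
commutes with the fixed subalgebra. These results concern Lie algebras and
prescribe the behaviour of $K$ at infinity, so they do not contain the
classification of \cite{AACDFR}.

In this paper we prove that classification by elementary linear algebra. We
borrow the limit $v\to\infty$ from \cite{Gom}, and observe that it can be
taken with no hypothesis at infinity and remains useful when the leading
coefficient is singular. Apart from two small diagonal cases, it forces $K(u)$
to be a combination of the identity and one constant matrix. A single
expansion of (\ref{eq:re}) then gives necessary and sufficient conditions. No
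representation theory is used.

One assertion of \cite{AACDFR} is false as printed, namely that all mixed
solutions are constant. We recover its diagonal and antidiagonal lists
unchanged, show that its mixed classes are exactly the constant mixed
solutions, and determine the non-constant ones.

\section{Generalities}

We use the conventions of \cite{AACDFR,soya}. Let $n$ be even, $m+n\ge2$ and
$\theta_0=\pm1$. An index $i\le m$ is called orthogonal and has parity
$(-1)^{[i]}=\theta_0$. An index $m<i\le m+n$ is called symplectic and has
parity $(-1)^{[i]}=-\theta_0$. The case $so(m)$ is $n=0$, $\theta_0=1$, and
the case $sp(n)$ is $m=0$, $\theta_0=-1$.

\begin{definition}
Put $\bi=m+1-i$ for orthogonal $i$ and $\bi=2m+n+1-i$ for symplectic $i$. Put
$\theta_i=1$ for $i\le m+\frac n2$ and $\theta_i=-1$ otherwise. The
transposition and the supertrace are given on matrix units by
\[
  E_{ij}^{\,t}=(-1)^{[i][j]+[j]}\,\theta_i\theta_j\,E_{\bj\bi}\,,\qquad
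  \str E_{ij}=(-1)^{[i]}\delta_{ij}\,.
\]
\end{definition}
One has $(X^t)^t=X$ and $\str X^t=\str X$, and $(XY)^t=Y^tX^t$ whenever $X$ or
$Y$ is even.

\begin{definition}
With the graded tensor product and $2\kappa=(m-n-2)\theta_0$, set
\[
  P=\sum_{i,j}(-1)^{[j]}E_{ij}\otimes E_{ji}\,,\qquad Q=P^{t_1},\qquad
  R(u)=\II+\frac Pu-\frac Q{u+\kappa}\,.
\]
\end{definition}
Thus $\str\II=2\kappa+2\theta_0$. For even $X$, the definitions give the usual
rules
\begin{equation}
\begin{gathered}
  P^2=\II,\qquad PX_1=X_2P,\qquad PQ=QP=\theta_0Q,\\
  X_1Q=X^t_2Q,\qquad QX_1=QX^t_2,\qquad QX_1Q=(\str X)\,Q .
\end{gathered}
\label{eq:rules}
\end{equation}

\begin{definition}
A \emph{block} is a set $a=\{i,\bi\}$. It is an orthogonal pair, a symplectic
pair or, for odd $m$, the middle index $\frac{m+1}2$. A \emph{block matrix} is
a linear combination of the $E_{ii}$ and $E_{i\bi}$, that is, a direct sum
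$X=\bigoplus_aX_a$ over the blocks.
\end{definition}
Block matrices are even, and $t$ acts on them block by block. On a pair,
\begin{equation}
  \begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}^{t}
  =\begin{pmatrix}\delta&\pm\beta\\ \pm\gamma&\alpha\end{pmatrix},
  \qquad\text{with $+$ if it is orthogonal and $-$ if it is symplectic.}
  \label{eq:tblock}
\end{equation}

The diagonal, antidiagonal and mixed matrices of \cite{AACDFR} together make
up the block matrices. From now on, a \emph{solution} is a block matrix $K(u)$
that is meromorphic on a domain of $\CC$, is invertible for generic $u$, and
satisfies (\ref{eq:re}). As in \cite{AACDFR}, solutions are listed up to a
scalar function and up to relabellings that preserve the blocks and their
types. We identify scalars with multiples of $\II$, and we write
\[
  \varphi_\xi(u)=\frac{\xi+u}{\xi-u}\quad(\xi\in\CC),\qquad
  \varphi_\infty(u)=1 .
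\]
This is the function $\frac{1+cu}{1-cu}$ of \cite{AACDFR}, with $c=1/\xi$.

\section{Reduction of the reflection equation}

\subsection{Possible forms of a solution}

\begin{lemma}\label{lem:comm}
For every solution $K$ there is a constant block matrix $G\ne0$ such that $G$
and all the $K(u)$ commute with
\begin{equation}
  \{G,Z\}-\{G,Z\}^t\qquad\text{for every matrix }Z,
  \label{eq:gen}
\end{equation}
where $\{G,Z\}=GZ+ZG$.
\end{lemma}

\prf
The entries of $K(v)$ span a vector space over the field $\CC(v)$ of rational
functions. Apply a non-zero $\CC(v)$-linear form on this space to each entry.
The result is a rational matrix $L(v)\ne0$. After multiplying it by a power of
$v$, we have $L(v)=G+O(1/v)$ at infinity with $G\ne0$.

Every linear relation over $\CC(v)$ among the entries of $K(v)$ also holds for
$L(v)$. The relations with constant coefficients show that $G$ lies in the
linear span of the values of $K$. So $G$ is a block matrix, and it is enough
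to prove the commutation for $K(u)$. For fixed $u$, equation (\ref{eq:re})
also consists of such relations, so it holds with $L(v)$ in place of $K(v)$.
Since $R(u\pm v)=\II\pm(P-Q)/v+O(1/v^2)$, its terms of order $1/v$ read
\[
  \big[K_1(u),\{P-Q,G_2\}\big]=0 .
\]
Now $\{P,G_2\}=\{P,G_1\}=\sum_{i,j}(-1)^{[j]}\{G,E_{ij}\}\otimes E_{ji}$, and
$\{Q,G_2\}$ is its image under $t_1$. The coefficient of $E_{ji}$ in the
second factor gives the claim for $Z=E_{ij}$.
\finproof

\begin{lemma}\label{lem:forms}
Exclude $so(2)$. A non-scalar solution has one of the following forms:
\begin{itemize}
\item[(i)] $K(u)=f(u)+A$, where $A$ is a constant non-scalar block matrix,
  $A^2$ is scalar and $A^t=\pm A$;
\item[(ii)] $m\ge2$ and $K(u)=\II+\sigma(u)E_{11}+\tau(u)E_{mm}$;
\item[(iii)] the algebra is $so(4)$ and $K(u)$ is diagonal.
\end{itemize}
\end{lemma}

\prf
Let $\cA$ be the algebra of block matrices that commute with all the matrices
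(\ref{eq:gen}). It contains $\II$, $G$ and $K(u)$. It is stable under $t$,
because $t$ only changes the sign of (\ref{eq:gen}).

Let $X\in\cA$ and let $a\ne b$ be blocks. If $Z$ is supported in rows $a$ and
columns $b$, so is $\{G,Z\}$, while $\{G,Z\}^t$ is supported in rows $b$ and
columns $a$. Hence $X_a(G_aZ+ZG_b)=(G_aZ+ZG_b)X_b$ for all such $Z$, which
means
\begin{equation}
  X_aG_a\otimes1+X_a\otimes G_b=G_a\otimes X_b+1\otimes G_bX_b\,.
  \label{eq:ab}
\end{equation}

\noindent$\bullet$ \emph{Case 1: some $G_b$ is not scalar.}
Exchange $a$ and $b$ in (\ref{eq:ab}), flip the two factors, and add the
result to (\ref{eq:ab}). This gives $[X_a,G_a]\otimes1+1\otimes[X_b,G_b]=0$,
and the trace over the first factor gives $[X_b,G_b]=0$. (For $sp(2)$ there is
no second block, but $Z=\II$ gives the same conclusion, since
$G-G^t=2G-\tr G$.) As $G_b$ is a non-scalar $2\times2$ matrix, it follows that
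$X_b=\alpha+\beta G_b$. Subtract $\alpha+\beta G$ from $X$, so that $X_b=0$.
Then (\ref{eq:ab}) forces every $X_a$ to vanish, because $1$ and $G_b$ are
independent. Thus $\cA=\CC\II+\CC G$.

\smallskip
\noindent$\bullet$ \emph{Case 2: each $G_a$ is a scalar $g_a$.}
Equation (\ref{eq:ab}) becomes $(g_a+g_b)(X_a\otimes1-1\otimes X_b)=0$. Taking
$X=G$ gives $g_a^2=g_b^2$, so we may assume $g_a=\pm1$. Sort the blocks into
two classes by this sign. On a class with at least two blocks, $X$ is scalar.
On a class with one block $a$, the matrix $X_a$ commutes with $Z-Z^t$ for all
$Z$ supported in that block. By (\ref{eq:tblock}), $X_a$ is then diagonal if
$a$ is an orthogonal pair, and scalar otherwise. So we have form (iii) if both
classes are single orthogonal pairs, form (ii) if exactly one is, and
$\cA=\CC\II+\CC G$ if neither is.

\smallskip
Finally, suppose $\cA=\CC\II+\CC G$. Since $K$ is not scalar, neither is $G$.
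As $G^2\in\cA$, completing the square gives $A=G-\alpha$ with $A^2$ scalar.
The only non-scalar elements of $\cA$ with scalar square are multiples of $A$,
and $A^t$ is such an element. Hence $A^t=\pm A$, and we have form (i).
\finproof

\subsection{The equation for commuting matrices}

Put $x=u-v$ and $y=u+v$. A prime will denote evaluation at $v$, so that
$K=K(u)$ and $K'=K(v)$. In all three forms, $K'$ commutes with $K$ and $K^t$.
By (\ref{eq:rules}), the left side of (\ref{eq:re}) is
\begin{multline*}
  K_1K'_2+\frac{(KK')_2}{xy}
  +\Big(\frac{K'_1K_2}x+\frac{(KK')_1}y\Big)P\\
  -\frac{Q\,(K^tK'+\theta_0KK'/y)_2}{x+\kappa}
  -\frac{(K^t+\theta_0K/x)_2\,QK'_2}{y+\kappa}
  +\frac{(\str K)\,QK'_2}{(x+\kappa)(y+\kappa)}\,,
\end{multline*}
and the right side is the same expression with every product reversed. For
block matrices, define
\begin{equation}
  X\wedge Y=X_2QY_2-Y_2QX_2=\big((Y_1X_2-X_1Y_2)P\big)^{t_1}.
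  \label{eq:wedge}
\end{equation}
The last expression shows that these elements obey exactly the linear
relations of an exterior product. The reflection equation becomes
\begin{equation}
  (x+\kappa)(y+\kappa)\,\Delta P+W=0,
  \label{eq:master}
\end{equation}
where
\begin{align*}
  \Delta&=\frac{K'_1K_2-K_1K'_2}x+\frac{(KK')_1-(KK')_2}y\,,\\
  W&=(\str K)\,\II\wedge K'
   -(y+\kappa)\,\II\wedge\Big(K^tK'+\frac{\theta_0}yKK'\Big)
   -(x+\kappa)\Big(K^t+\frac{\theta_0}xK\Big)\wedge K'.
\end{align*}
In particular, scalar matrices are solutions. For an $R$ matrix
$\II+\lambda P/u$ with $\lambda\neq0$, the same expansion gives simply
$\Delta=0$.

Let $\pi_a$ be the projector onto the block $a$. For $a\ne b$ we have
$(\pi_a\otimes\pi_b)Q=0$, hence $(\pi_a\otimes\pi_b)W=0$. So
(\ref{eq:master}) implies
\begin{equation}
  (\pi_a\otimes\pi_b)\,\Delta=0\qquad(a\ne b).
  \label{eq:off}
\end{equation}
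If $K=f+A$ with $A$ constant and $A^2$ scalar, then
\begin{equation}
  \Delta=\Big(\frac{f-f'}x+\frac{f+f'}y\Big)(A_1-A_2)
        =\frac{2(uf-vf')}{xy}\,(A_1-A_2).
  \label{eq:delta}
\end{equation}

\begin{lemma}\label{lem:linear}
Exclude $so(2)$. A matrix of form (i) satisfies (\ref{eq:re}) if and only if
it is proportional to $\xi+uA$, where the constant $\xi$ is arbitrary if
$A^t=-A$, and $\xi=\frac14\str A$ if $A^t=A$.
\end{lemma}

Solutions linear in $u$ go back to \cite{Che,McS}. For Lie algebras, the value
$\frac14\tr A$ can be found, for instance, in \cite{GRW}.

\medskip
\prf
If there are at least two blocks, then $(\pi_a\otimes\pi_b)(A_1-A_2)\ne0$ for
some $a\ne b$, since $A$ is not scalar. So (\ref{eq:off}) and
(\ref{eq:delta}) force $f=\xi/u$. For $sp(2)$ we have $Q=\II-P$ and
$R(u)=\frac{u+1}{u+2}(\II+2P/u)$, so the equation is $\Delta=0$ and again
$f=\xi/u$.

Now let $f=\xi/u$, so that $\Delta=0$. Write $A^t=\varepsilon A$ and
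$h=\varepsilon\xi/v+\theta_0\xi/(uv)$. Then $W$ is the non-zero element
$\II\wedge A$ multiplied by
\[
  \str A+2(\kappa+\theta_0)f-(y+\kappa)(f+h)-(x+\kappa)(f-h)
  =\str A-2(1+\varepsilon)\,\xi .
\]
For $\varepsilon=1$ this vanishes exactly when $\xi=\frac14\str A$. For
$\varepsilon=-1$ it always vanishes, because $\str A=\str A^t=-\str A$.
\finproof

\section{Diagonal solutions of the reflection equation}

Let $K(u)=\diag(k_1(u),\dots,k_{m+n}(u))$. The following is Proposition 3.1 of
\cite{AACDFR}.

\begin{proposition}\label{prop:D}
The diagonal solutions are exactly the following.
\begin{itemize}
\item[D1:] For even $m$: $k_i=1$ and $k_\bi=\varphi_\xi$ whenever $i<\bi$,
  with $\xi$ arbitrary.
\item[D2:] For $m\ge2$: $k_1=\varphi_\xi$, $k_m=\varphi_\eta$ and all other
  $k_j=1$, where $\xi+\eta=\theta_0-\kappa$.
\item[D3:] $k_i=1$ on $m_1\ge0$ orthogonal pairs and $n_1\ge0$ symplectic
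  pairs, and $k_i=\varphi_\xi$ on all other indices, where
  $2\xi=\kappa-\theta_0(2m_1-2n_1-1)$.
\item[D4:] For $so(4)$:
  $K=\diag(1,\varphi_\xi,\varphi_\eta,\varphi_\xi\varphi_\eta)$, with $\xi$
  and $\eta$ arbitrary.
\item[D5:] For $so(2)$: every invertible diagonal matrix.
\end{itemize}
\end{proposition}

The scalar solution is D3 with $m_1=n_1=0$. With $c_1=1/\xi$ and $c_m=1/\eta$,
the constraint in D2 takes the form $(\kappa-\theta_0)c_1c_m+c_1+c_m=0$ used
in \cite{AACDFR}. The symmetries noted there can be read off from the
eigenspaces of $K$. They are $SL(\frac m2|\frac n2)$ for D1,
$SO(2)\times OSP(m-2|n)$ for D2, and
$OSP(2m_1|2n_1)\times OSP(m-2m_1|n-2n_1)$ for D3.

\medskip
\prf
For $so(2)$ the $R$ matrix is diagonal, which gives D5. Otherwise we go
through the forms of Lemma \ref{lem:forms}. Write
$\Delta=\sum_{i,j}\Delta_{ij}E_{ii}\otimes E_{jj}$, so that
$\Delta_{ji}=-\Delta_{ij}$. If $k_i\ne k_j$, we may normalise $(k_i,k_j)$ to
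$(f+1,f-1)$ and apply (\ref{eq:delta}) to this $2\times2$ matrix. Therefore
\begin{equation}
  \Delta_{ij}=0\quad\Longleftrightarrow\quad
  k_i/k_j=\varphi_\xi\ \text{ for some }\xi\in\CC\cup\{\infty\}.
  \label{eq:ratio}
\end{equation}
By (\ref{eq:off}), a solution satisfies this whenever $i$ and $j$ lie in
different blocks.

\smallskip
\noindent$\bullet$ \emph{Form (i).}
We may scale the diagonal matrix $A$ to have entries $\pm1$. Then
$(\xi+uA)/(\xi-u)$ has entries $\varphi_\xi$ where $A_{ii}=1$, and $1$ where
$A_{ii}=-1$. If $A^t=-A$, conjugate indices carry opposite signs, so $m$ is
even and Lemma \ref{lem:linear} gives D1. If $A^t=A$, conjugate indices carry
equal signs. Choose the overall sign so that $A=1$ on the middle index, if
there is one, and let $A=-1$ on $m_1$ orthogonal and $n_1$ symplectic pairs.
The condition of Lemma \ref{lem:linear} is then
$4\xi=2\kappa+2\theta_0-4\theta_0(m_1-n_1)$, which is D3.

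\smallskip
\noindent$\bullet$ \emph{Form (ii).}
Put $E=E_{11}$ and $F=E_{mm}$, so that $K=\II+\sigma E+\tau F$ and
$K^t=\II+\tau E+\sigma F$. By (\ref{eq:ratio}), we must have
$1+\sigma=\varphi_\xi$ and $1+\tau=\varphi_\eta$. Equivalently,
\begin{equation}
  \frac{\sigma+\sigma'+\sigma\sigma'}y=\frac{\sigma-\sigma'}x=:w,
  \label{eq:w}
\end{equation}
and likewise for $\tau$. Note that $2vw=(y-x)w=(2+\sigma)\sigma'$. The only
entries of $\Delta$ that remain are
$\Delta_{m1}=-\Delta_{1m}=(\sigma\tau'-\sigma'\tau)/x$. Since $t$ fixes
$E_{1m}$ and $E_{m1}$, equation (\ref{eq:wedge}) gives
$\Delta P=\Delta_{m1}\,E\wedge F$. So (\ref{eq:master}) amounts to the
vanishing of three coefficients, those of $\II\wedge E$, $\II\wedge F$ and
$E\wedge F$.

The coefficient of $\II\wedge E$ is
\begin{multline*}
  \big(2\kappa+\theta_0(2+\sigma+\tau)\big)\sigma'
  -(y+\kappa)(\sigma'+\tau+\tau\sigma'+\theta_0w)
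  -(x+\kappa)(\sigma'-\tau-\theta_0w)\\
  =-2u\sigma'-2v\tau-(y+\kappa-\theta_0)\,\tau\sigma' .
\end{multline*}
If one of $\sigma,\tau$ is zero, this vanishes only when both are, and then
$K=\II$. Otherwise $\sigma=2u/(\xi-u)$ and $\tau=2u/(\eta-u)$ with $\xi,\eta$
finite, and the coefficient equals
$-(\xi+\eta+\kappa-\theta_0)\,\tau\sigma'$. Its vanishing is the constraint of
D2. By symmetry, $\II\wedge F$ gives the same constraint. The coefficient of
$E\wedge F$ is $x+\kappa$ times
\[
  (y+\kappa-\theta_0)\,\frac{\sigma\tau'-\sigma'\tau}x
  +(\sigma\sigma'-\tau\tau')
  =\frac{4uv\,(\eta-\xi)\,\big[(y+\kappa-\theta_0)+(\xi+\eta-y)\big]}
        {(\xi-u)(\xi-v)(\eta-u)(\eta-v)}\,,
\]
which vanishes under that constraint.

\smallskip
\noindent$\bullet$ \emph{Form (iii).}
If $k_1=k_4$ or $k_2=k_3$, we are in form (ii), so assume neither holds. By
(\ref{eq:ratio}), $k_2/k_1=\varphi_\xi$ and $k_4/k_2=\varphi_\eta$. Thus
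$k_4/k_1=N(u)/N(-u)$ with $N(u)=(\xi+u)(\eta+u)$, where a factor is omitted if
its parameter is infinite. This ratio determines the quotient of the even part
of $N$ by the odd part, and the odd part is a non-zero multiple of $u$. So
$k_4/k_1$ determines $N$ up to a constant, and hence the unordered pair
$\{\xi,\eta\}$. The same reasoning applies to $(k_3/k_1)(k_4/k_3)$. Since
$k_3\ne k_2$, we get $k_3/k_1=\varphi_\eta$, which is D4.

For the converse we use the classical splitting $so(4)=sl(2)\oplus sl(2)$ (see
e.g.\ \cite{GRWsmall}). Identify the basis of $\CC^4$ with
$e_+\otimes e_+$, $e_+\otimes e_-$, $-e_-\otimes e_+$, $e_-\otimes e_-$ in
$\CC^2\otimes\CC^2$. On two copies of this space, let $p$ exchange the first
factors and $q$ the second. Then $P=pq$ and $Q=(1-p)(1-q)$, so
$u(u+1)R(u)=(u+p)(u+q)$. The matrix D4 is
$\diag(1,\varphi_\eta)\otimes\diag(1,\varphi_\xi)$. Equation (\ref{eq:re}) is
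therefore the product of two reflection equations for $\II+P/u$, and both hold
by (\ref{eq:ratio}).
\finproof

\section{Antidiagonal solutions of the reflection equation}

Let $K(u)=\sum_i\ell_i(u)E_{i\bi}$. The following is Proposition 4.1 of
\cite{AACDFR}.

\begin{proposition}\label{prop:A}
For $so(2)$, every invertible antidiagonal matrix is a solution. In all other
cases, antidiagonal solutions exist only for $so(m)$ with $m$ even and for
$sp(n)$. They are exactly the constant matrices with $\ell_i\ell_\bi=1$ for
all $i$.
\end{proposition}

We shall read this off from the list of mixed solutions in the next section.

\section{Mixed solutions of the reflection equation}

A solution is \emph{mixed} if it is not diagonal. We first dispose of $so(2)$.

\begin{lemma}\label{lem:so2}
For $so(2)$, the solutions are the invertible diagonal matrices and the
invertible antidiagonal matrices, with arbitrary functions as entries.
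\end{lemma}

\prf
Here $R(u)$ is diagonal, with entries $r_{ij}(u)=1+(-1)^{i+j}/u$. Denoting the
entries of $K$ by $K_{ik}$, equation (\ref{eq:re}) reads
\[
  K_{ik}K'_{jl}\,\big(r_{ij}(x)\,r_{kj}(y)-r_{kl}(x)\,r_{il}(y)\big)=0 .
\]
The bracket vanishes identically if and only if $i+k\equiv j+l \pmod 2$. So
the equation says that $K$ does not have both a non-zero diagonal entry and a
non-zero antidiagonal entry.
\finproof

\begin{proposition}\label{prop:C}
Exclude $so(2)$. The mixed solutions are exactly the matrices $K(u)=\xi+uA$,
where $A$ is a constant non-diagonal block matrix and one of the following
holds. Signs and parameters are chosen independently in each block.
\begin{itemize}
\item[C0:] $A$ vanishes on the orthogonal indices. On each symplectic pair,
  $A_a=\left(\begin{smallmatrix}k&\ell\\ \bar\ell&-k\end{smallmatrix}\right)$
  with $k,\ell,\bar\ell\in\CC$ and $k^2+\ell\bar\ell=0$. The constant $\xi$ is
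  non-zero.
\item[C1:] $m$ is even and $A_a=\pm\diag(1,-1)$ on each orthogonal pair. On
  each symplectic pair, $A_a$ has the same shape as in C0, with
  $k^2+\ell\bar\ell=1$. The constant $\xi$ is arbitrary.
\item[C2:] $A_a=\pm1$ on each symplectic pair and on the middle index, if
  there is one. On each orthogonal pair, $A_a=\pm1$ or
  $A_a=\left(\begin{smallmatrix}0&\ell\\ \ell^{-1}&0\end{smallmatrix}\right)$.
  The constant is $\xi=\frac14\str A$.
\end{itemize}
Here $\ell$ and $\bar\ell$ are independent numbers. A mixed solution is
constant, up to normalisation, if and only if $\xi=0$. This requires $m$ to be
even, and the constant solutions are the matrices $A$ of C1 and those matrices
$A$ of C2 for which
\begin{equation}
  n_1=\tfrac14\,(n+2m_1-2m_2).
  \label{eq:n1}
\end{equation}
In this formula $m_1$ and $m_2$ count the orthogonal pairs with $A_a=1$ and
$A_a=-1$, and $n_1$ counts the symplectic pairs with $A_a=1$.
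\end{proposition}

\prf
By Lemma \ref{lem:forms} a mixed solution has form (i), so Lemma
\ref{lem:linear} describes it. We may scale $A$ so that $A^2=1$ or $A^2=0$.
Since $(\xi+uA)(\xi-uA)=\xi^2-u^2A^2$, the matrix $K$ is generically
invertible unless $A^2=0$ and $\xi=0$. It remains to list the possible $A$
using (\ref{eq:tblock}).

The condition $A^t=-A$ says that $A$ is a multiple of $\diag(1,-1)$ on each
orthogonal pair, zero on the middle index, and traceless on each symplectic
pair. Then $A^2=0$ gives C0 and $A^2=1$ gives C1.

If $A^t=A$, then $A^2=0$ is excluded, since it would give
$\xi=\frac14\str A=0$. The condition $A^t=A$ says that $A$ is scalar on each
symplectic pair and has the shape
$\left(\begin{smallmatrix}k&\ell\\ \bar\ell&k\end{smallmatrix}\right)$ on each
orthogonal pair. The square of the latter is $1$ exactly when
$k\ell=k\bar\ell=0$ and $k^2+\ell\bar\ell=1$. This gives C2.

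As $\II$ and $A$ are independent, $K$ is proportional to a constant matrix
exactly when $\xi=0$. In C2 this means $\str A=0$. For odd $m$, $\str A$ is an
odd integer. For even $m$, $\theta_0\str A=2m_1-2m_2-(4n_1-n)$, which gives
(\ref{eq:n1}).
\finproof

\noindent\textbf{Proof of Proposition \ref{prop:A}:}
Lemma \ref{lem:so2} covers $so(2)$. Otherwise an antidiagonal solution is
mixed and has a zero diagonal entry, so $\xi=0$ and $m$ is even. A matrix of
C1 can be antidiagonal only if $m=0$, and a matrix of C2 only if $n=0$. In
both cases the remaining condition is $\ell_i\ell_\bi=1$.
\finproof

The constant solutions in Proposition \ref{prop:C} are the classes C1 and C2
of \cite[Proposition 5.2]{AACDFR}, where the quadric $k^2+\ell\bar\ell=1$ is
described by trigonometric parameters. The restrictions on $m_1,m_2$ stated
there are also recovered. The inequality $m_1\ge m_2$ is a choice of the sign
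of $A$, and $m_1+m_2\le\frac m2-1$ says that $A$ is not diagonal. The
conditions $m_1-m_2\le\frac n2$ and $m_1-m_2\equiv\frac n2\pmod2$ say that
(\ref{eq:n1}) is an integer not exceeding $\frac n2$.

Lemma 5.1 of \cite{AACDFR} asserts that, outside $so(2)$, every mixed solution
is constant. A counterexample is the $so(3)$ solution
\[
  K(u)=\begin{pmatrix}\frac14&0&u\\ 0&\frac14+u&0\\ u&0&\frac14\end{pmatrix}.
\]
It can be checked independently of Proposition \ref{prop:C}: it is conjugate
under $O(3)$ to the solution $\frac14+u\diag(1,-1,1)$ of type D3, and such a
conjugation preserves $R$. The gap in \cite{AACDFR} occurs after the
antidiagonal entries have been normalised to constants. The functional
equations for the diagonal entries then admit a common term $\xi/u$, which is
omitted there. If the diagonal entries, so normalised, are required to have no
pole at $u=0$, then $\xi=0$ and the original classification holds.

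\section{Conclusion}

Outside $so(2)$, the classification can be stated in one sentence. Apart from
the diagonal families D2 and D4, every solution is proportional to $\xi+uA$
with $A^2$ scalar, where either $A^t=-A$, or $A^t=A$ and $\xi=\frac14\str A$.

The proof of Lemma \ref{lem:comm} applies to any non-zero even matrix
satisfying (\ref{eq:re}), whatever its shape, and produces an even matrix
$G\ne0$. It may therefore serve as a starting point for the classification of
all reflection matrices proposed in \cite{AACDFR}. This would require the
commutant of (\ref{eq:gen}) for a general, possibly nilpotent, matrix $G$,
which we have not determined.

\end{document}
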